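\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\Reg}{\mathrm{Reg}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CT}{{\rm C^{\infty}_c}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}

\title[Equivariant asymptotics without desingularization]{Singular equivariant asymptotics without desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

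This paper is concerned with the oscillatory integrals
\begin{equation}
\label{eq:I}
I(\mu)=\int_{T^\ast M}\int_{\g} e^{i\mathbb{J}(\eta)(X)/\mu}\,a(\eta,X)\,dX\,d\eta,\qquad \mu\to0^+,
\end{equation}
attached to an isometric action of a compact, connected Lie group $G$ on a closed, connected Riemannian manifold $M$. Here $\g$ is the Lie algebra of $G$, $\mathbb J:T^\ast M\to\g^\ast$ is the moment map, and $a\in\CT(T^\ast M\times\g)$. Although the critical set of the phase is in general singular, the main theorem of Ramacher \cite{R09} states that
\[
I(\mu)=(2\pi\mu)^\kappa L_0+O(\mu^{\kappa+1}),
\]
where $\kappa$ is the dimension of a principal orbit, and $L_0$ is the usual stationary phase coefficient, taken over the regular part of the critical set. The argument in \cite{R09}, taken up again in \cite{R13}, rests on iterated blow-ups along all chains of isotropy types, and on an analysis of the transformed phase functions. For the analogous integrals over the group, this method gives a remainder with additional powers of $\log\mu$, see \cite{R10}.

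We shall deduce the theorem, with the remainder $O(\mu^{\kappa+1})$, from two independent facts. The first is that $(2\pi\mu)^{-\kappa}I(\mu)$ tends to $L_0$, which follows from Fourier inversion and dominated convergence. The second is that $I(\mu)$ is a smooth function of $\mu$ up to $\mu=0$. This statement involves neither $\kappa$ nor $L_0$, and can therefore be checked for a maximal torus, one chart at a time. Taylor's formula then yields the remainder estimate, and even a complete expansion in integer powers of $\mu$. We need no blow-ups, no induction over isotropy types, and no stationary phase theorem.

The closest earlier work is that of Delarue and Ramacher \cite{DR}, who obtained complete expansions for Hamiltonian circle actions. They linearize the phase by a normal form and Whitney's theorem on even functions \cite{W}, take the Fourier transform on the Lie algebra, split the integral, and apply Taylor's formula. Our proof of smoothness follows this pattern, and Lemma \ref{lem:cone} is what makes it work for tori of any rank. The passage to a maximal torus by Weyl's integration formula is familiar from Jeffrey--Kirwan \cite{JK}, see also \cite{R13}, and linear images of orthants appear as models for torus moment maps in Guillemin--Lerman--Sternberg \cite{GLS}. Finding a leading term by integration over the principal orbits, without a remainder estimate, is in the spirit of the work of Donnelly \cite{D} and Br\"uning--Heintze \cite{BH} on equivariant heat traces.

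\section{Compact group actions and the critical set}
\label{sec:2}

Let $n=\dim M$, and fix an $\Ad(G)$-invariant inner product on $\g$. We identify $T^\ast M$ with $TM$ by the metric, and write $\eta=(x,\xi)$ with $\xi\in T_xM$. Put
\[
A_x:\g\to T_xM,\qquad A_xX=\tilde X_x=\frac d{dt}\,e^{-tX}\cdot x\,\Big|_{t=0},
\]
so that the phase function in \eqref{eq:I} is
\[
\psi(\eta,X)=\mathbb J(\eta)(X)=\ip{\xi,A_xX}.
\]
The kernel of $A_x$ is the Lie algebra $\g_x$ of the stabilizer $G_x$, and its image is $E_x=T_x(G\cdot x)$. Let $N_x$ be the orthogonal complement of $E_x$. We denote the inverse of $A_x:\g_x^\perp\to E_x$ by $A_x^{-1}$, and define the positive, $G$-invariant function
\[
D(x)=\big|\det(A_x:\g_x^\perp\to E_x)\big|,
\]
the determinant being taken in orthonormal bases. Two classical results will be used, see \cite[Chapters IV and VI]{B} and \cite[Chapter 2]{DK}.
\begin{enumerate}
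\item[(T)] \emph{Tubular neighborhood theorem.} The normal exponential map of an orbit is an equivariant diffeomorphism near the zero section. In particular, $G_{\exp_x\xi}=G_{(x,\xi)}$ for all small $\xi\in N_x$.
\item[(P)] \emph{Principal orbit theorem.} There is a closed subgroup $H\subset G$ such that the set $M_0$ of points with stabilizer conjugate to $H$ is open, and $M\setminus M_0$ is a finite union of submanifolds of positive codimension, hence a null set. For $x\in M_0$, the group $G_x$ acts trivially on $N_x$.
\end{enumerate}
Set $\kappa=\dim G/H$, and let $\cC$ be the critical set of $\psi$. Differentiating in $X$ shows that $\xi\in N_x$ at every point of $\cC$. As in \cite{R09}, the regular part of $\cC$ is
\[
\Reg\cC=\{(\eta,X)\in\cC:\ G_\eta\text{ is conjugate to }H\}.
\]

Next we describe the measure that enters $L_0$. Call $\cC$ \emph{clean} at a point if there are local coordinates $(y,w)$ on $T^\ast M\times\g$ around it such that $\cC=\{w=0\}$ and $\partial_w^2\psi(y,0)$ is invertible. Take any Riemannian metric on $T^\ast M\times\g$ with volume density $d\eta\,dX$, and write $d\eta\,dX=\varrho\,dy\,dw$. On the clean part of $\cC$, with induced Riemannian measure $d\cC$ and normal bundle $N\cC$, we put
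\begin{equation}
\label{eq:sigma}
d\sigma=\frac{d\cC}{|\det\Hess\psi_{|N\cC}|^{1/2}}=\frac{\varrho(y,0)\,dy}{|\det\partial^2_w\psi(y,0)|^{1/2}}.
\end{equation}
To check the second equality, let $\Gamma$ be the Gram determinant of the normal components of the vectors $\partial_{w_j}$. Then $d\cC=\Gamma^{-1/2}\varrho\,dy$, and $\det\Hess\psi_{|N\cC}=\Gamma^{-1}\det\partial_w^2\psi$ because $T\cC$ lies in the kernel of the Hessian.

By \eqref{eq:sigma}, $\sigma$ depends only on $\psi$ and $d\eta\,dX$. Moreover, moving a smooth positive factor from $d\eta\,dX$ into $a$ changes neither $I(\mu)$ nor $a\,d\sigma$. We may therefore assume from now on that $dX$ is the Euclidean measure on $\g$, and that $d\eta=dx\,d\xi$ is the Liouville measure. Subspaces of $\g$ and $T_xM$ carry their Euclidean measures.

\begin{proposition}
\label{prop:crit}
The set $\Reg\cC$ is open in $\cC$, and $\cC$ is clean of codimension $2\kappa$ at each of its points. For every Borel function $f\geq0$,
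\begin{equation}
\label{eq:formula}
\int_{\Reg\cC}f\,d\sigma=\int_{M_0}\int_{\g_x}\int_{N_x}f(x,\xi,Y)\,d\xi\,dY\,\frac{dx}{D(x)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider first the open subset $\cC_0$ of $\cC$ lying over $M_0$. On $M_0$ the map $A_x$ has constant rank $\kappa$, so that $E_x$, $N_x$, $\g_x$, $\g_x^\perp$ form smooth vector bundles. We trivialize them locally by orthonormal frames, and write
\[
\xi=\xi'+\xi''\in E_x\oplus N_x,\qquad X=Y+Z\in\g_x\oplus\g_x^\perp.
\]
Then $\psi=\ip{\xi',A_xZ}$ is a non-degenerate quadratic form in the $2\kappa$ variables $(\xi',Z)$, and its Hessian determinant has absolute value $D(x)^2$. Hence $\cC_0=\{\xi'=0,\,Z=0\}$ is clean, and on it $d\sigma=D(x)^{-1}d\xi''\,dY\,dx$. This is \eqref{eq:formula} with $\cC_0$ in place of $\Reg\cC$. By (P) we have $\cC_0\subset\Reg\cC$.

To treat the remaining points, let $\Phi_t$ be the geodesic flow, acting on the first factor of $T^\ast M\times\g$. It preserves the Liouville measure and the stabilizers $G_\eta$. It also preserves $\psi$, since $\ip{\dot\gamma,\tilde X}$ is constant along every geodesic $\gamma$ for the Killing field $\tilde X$. Thus it preserves $\cC$, $\Reg\cC$, cleanness, and $\sigma$. If $c=(x,\xi,X)\in\Reg\cC$, then (T) gives $G_{\exp_xt\xi}=G_{(x,\xi)}$ for small $t\neq0$, so that
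\begin{equation}
\label{eq:flow}
\Phi_t(c)\in\cC_0\qquad\text{for all sufficiently small }t\neq0.
\end{equation}
Therefore $\Reg\cC=\bigcup_t\Phi_t(\cC_0)$, which proves the first assertion. Now let $\Sigma=\Reg\cC\setminus\cC_0$. By \eqref{eq:flow}, the times at which a given trajectory lies in $\Sigma$ are isolated, and so form a countable set. The invariance of $\sigma$ and Tonelli's theorem give
\[
\sigma(\Sigma)=\int_{\Reg\cC}\int_0^1\mathbf 1_\Sigma(\Phi_t(c))\,dt\,d\sigma(c)=0,
\]
and \eqref{eq:formula} follows.
\end{proof}

\section{The leading coefficient}

The function $1/D$ is unbounded near singular orbits, but it is integrable. This amounts to the known fact that the orbit space has finite volume, and we include a proof.

\begin{lemma}
\label{lem:vol}
One has $\int_{M_0}D(x)^{-1}dx<\infty$.
\end{lemma}

\begin{proof}
Choose $x_0\in M_0$ with $G_{x_0}=H$, and let $B\subset N_{x_0}$ be the closed ball about $0$ of radius $\mathrm{diam}\,M$. Give $G/H$ the invariant metric defined by $\g_{x_0}^\perp$. By (P), the smooth map
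\[
\Psi:G/H\times B\longrightarrow M,\qquad (gH,v)\longmapsto g\cdot\exp_{x_0}v,
\]
is well defined, and both sides have dimension $n$. It is surjective, because a shortest geodesic from $G\cdot x_0$ to a given point leaves the orbit orthogonally.

Suppose that $x=\exp_{x_0}v\in M_0$. Then $H\subset G_x$, and $\g_x=\g_{x_0}$ by dimension. The differential of $\Psi$ at $(eH,v)$ is thus
\[
\g_x^\perp\oplus N_{x_0}\ni(Z,v')\longmapsto-A_xZ+(d\exp_{x_0})_v\,v',
\]
and its determinant is at most $CD(x)$ in absolute value, where $C=\max_{v\in B}\|(d\exp_{x_0})_v\|^{n-\kappa}$. By $G$-invariance, $|\det d\Psi|\leq C\,D\circ\Psi$ on all of $\Psi^{-1}(M_0)$. Since $\Psi$ is onto, the change of variables formula with multiplicities gives
\[
\int_{M_0}\frac{dx}{D(x)}\leq\int_{\Psi^{-1}(M_0)}\frac{|\det d\Psi|}{D\circ\Psi}\leq C\,\mathrm{vol}\,(G/H\times B).\qedhere
\]
\end{proof}

\begin{proposition}
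\label{prop:limit}
The integral $L_0=\int_{\Reg\cC}a\,d\sigma$ converges absolutely, and
\[
\lim_{\mu\to0^+}\mu^{-\kappa}I(\mu)=(2\pi)^\kappa L_0.
\]
\end{proposition}

\begin{proof}
As $a$ has compact support, absolute convergence follows from \eqref{eq:formula} and Lemma \ref{lem:vol}. In particular, \eqref{eq:formula} holds for $f=a$. Consider the Fourier transform along the fibers,
\[
b(x,w,X)=\int_{T_xM}e^{i\ip{\xi,w}}a(x,\xi,X)\,d\xi,\qquad w\in T_xM.
\]
It vanishes for $|X|$ larger than some $R$, and integration by parts gives $|b|\leq C(1+|w|)^{-n-1}$ uniformly in $x$ and $X$. Since $M\setminus M_0$ is a null set,
\[
I(\mu)=\int_{M_0}\int_\g b(x,A_xX/\mu,X)\,dX\,dx.
\]
For fixed $x$ we substitute $X=Y+\mu A_x^{-1}w$ with $Y\in\g_x$ and $w\in E_x$, and obtain
\[
\mu^{-\kappa}I(\mu)=\int_{M_0}\int_{\g_x}\int_{E_x}b(x,w,Y+\mu A_x^{-1}w)\,dw\,dY\,\frac{dx}{D(x)}.
\]
By orthogonality, $|Y+\mu A_x^{-1}w|\geq|Y|$. The integrand is therefore bounded by $C(1+|w|)^{-n-1}\mathbf 1_{\{|Y|\leq R\}}$, which is integrable by Lemma \ref{lem:vol}. By dominated convergence, the limit exists and is obtained by setting $\mu=0$ in the integrand. Finally, Fourier inversion on $E_x$ gives
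\[
\int_{E_x}b(x,w,Y)\,dw=(2\pi)^\kappa\int_{N_x}a(x,\xi,Y)\,d\xi,
\]
and \eqref{eq:formula} identifies the limit as $(2\pi)^\kappa L_0$.
\end{proof}

\section{Asymptotics for integrals over cones}

We now turn to the dependence on $\mu$, and begin with a model integral. Call a function on an open subset of a Euclidean space \emph{admissible} if it is smooth, vanishes outside a bounded set, and is bounded together with each of its derivatives. It need not vanish near the boundary of its domain.

\begin{lemma}
\label{lem:cone}
Let $Q=(0,\infty)^\nu$, let $\Lambda:\R^\nu\to\R^d$ be linear, and let $h$ be admissible on $Q\times\R^d$. Then
\[
K(\mu)=\int_Q\int_{\R^d}e^{i\ip{\Lambda u,Y}/\mu}\,h(u,Y)\,dY\,du,\qquad\mu>0,
\]
extends to a smooth function on $[0,\infty)$.
\end{lemma}

\begin{proof}
Write $|\cdot|_1$ for the $\ell^1$-norm. The zero sets of the non-trivial components of $\Lambda$ cut $\overline Q$ into finitely many polyhedral cones. On each of them no component changes sign, so that $u\mapsto|\Lambda u|_1$ is linear there. We subdivide these cones into simplicial ones, by triangulating the convex polytopes in which they meet the hyperplane $\sum u_j=1$. Overlaps are null sets, and the interior of each $\nu$-dimensional simplicial cone is the image of $Q$ under a linear isomorphism. Since such a substitution preserves admissibility, we may assume that $|\Lambda u|_1$ is linear on $\overline Q$ itself, that is,
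\[
|\Lambda u|_1=\sum_{j=1}^\nu u_j\,|\Lambda e_j|_1,\qquad u\in Q,
\]
where $e_1,\dots,e_\nu$ is the standard basis. Write $u=(u',u'')$, where $u'$ collects the $\nu'$ coordinates with $\Lambda e_j\neq0$. Then $\Lambda u=\Lambda'u'$ depends only on $u'$, and for some $\delta>0$
\begin{equation}
\label{eq:proper}
|\Lambda'u'|_1\geq\delta\,|u'|_1,\qquad u'\in(0,\infty)^{\nu'}.
\end{equation}

Put $\hat h(u,s)=\int e^{i\ip{s,Y}}h(u,Y)\,dY$. This function vanishes for $|u|_1$ larger than some $R$, and integration by parts shows that $|\partial_u^\alpha\hat h(u,s)|\leq C_{\alpha,m}(1+|s|_1)^{-m}$ for all $\alpha$ and $m$. The substitution $u'=\mu v$ gives
\[
K(\mu)=\int_Q\hat h(u,\Lambda u/\mu)\,du=\mu^{\nu'}\int_Q\hat h(\mu v,u'',\Lambda'v)\,dv\,du''.
\]
By \eqref{eq:proper}, the $j$-th derivative in $\mu$ of the last integrand is bounded by
\[
C_{j,m}\,(1+|v|_1)^{j-m}\,\mathbf 1_{\{|u''|_1\leq R\}}
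\]
for every $m$, uniformly in $\mu>0$. Taking $m>j+\nu'$, we see that the last integral is smooth on $(0,\infty)$, and that each of its derivatives is bounded. All of them are then Lipschitz continuous and have limits at $\mu=0$, which proves the lemma.
\end{proof}

\section{Reduction to a maximal torus. Smoothness in the parameter}

\begin{proposition}
\label{prop:smooth}
The function $I(\mu)$ extends to a smooth function on $[0,\infty)$.
\end{proposition}

\begin{proof}
We shall write $I(\mu)$ as a finite sum of integrals of the kind considered in Lemma \ref{lem:cone}.

\smallskip
\emph{Passage to the torus.} Let $\TT\subset G$ be a maximal torus with Lie algebra $\ft$. Weyl's integration formula \cite[Section 3.14]{DK} states that
\[
\int_\g f(X)\,dX=\int_\ft\int_Gf(\Ad(g)Y)\,dg\;P(Y)\,dY,\qquad f\in\CT(\g),
\]
where $P$ is a polynomial, namely a constant multiple of the square of the product of the positive roots. The Liouville measure is $G$-invariant, and $\psi(g\cdot\eta,\Ad(g)Y)=\psi(\eta,Y)$. Hence
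\[
I(\mu)=\int_{T^\ast M}\int_\ft e^{i\psi(\eta,Y)/\mu}\,a_\TT(\eta,Y)\,dY\,d\eta,\qquad a_\TT(\eta,Y)=P(Y)\int_Ga(g\cdot\eta,\Ad(g)Y)\,dg,
\]
and $a_\TT\in\CT(T^\ast M\times\ft)$.

\smallskip
\emph{Local coordinates.} Given $x\in M$, let $S$ be the identity component of its stabilizer in $\TT$, with Lie algebra $\fs$, and let $\fm$ be the orthogonal complement of $\fs$ in $\ft$. The normal space to $\TT\cdot x$ at $x$ is an orthogonal representation of the torus $S$. It can thus be identified with $\R^l\oplus\C^k$ in such a way that $e^{-Y}$, $Y\in\fs$, acts trivially on $\R^l$, and by $e^{i\lambda_j(Y)}$ on the $j$-th factor $\C$. We extend the real linear forms $\lambda_j$ to $\ft$ by zero on $\fm$. The map
\[
\fm\times\R^l\times\C^k\ni(\theta,y,z)\longmapsto e^{-\theta}\cdot\exp_x(y,z)
\]
has invertible differential at the origin, and defines a chart around $x$. By a finite partition of unity on $M$, which need not be invariant, we may assume that $a_\TT$ is compactly supported over one such chart.

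Since $\TT$ is abelian and $\exp_x$ is $S$-equivariant, the vector field of $Y\in\ft$ in this chart is
\[
\tilde Y=\big(Y_\fm,\ 0,\ i\lambda_1(Y)z_1,\dots,i\lambda_k(Y)z_k\big),
\]
where $Y_\fm$ is the component of $Y$ in $\fm$. Write covectors as $\ip{p,d\theta}+\ip{q,dy}+\mathrm{Re}\sum\bar\zeta_j\,dz_j$ with $(p,q,\zeta)\in\fm\times\R^l\times\C^k$. Then $d\eta$ is Lebesgue measure, and
\[
\psi=\ip{p,Y}+\sum_{j=1}^k\lambda_j(Y)\,\mathrm{Re}\,(iz_j\bar\zeta_j)=\ip{p,Y}+\sum_{j=1}^{2k}\lambda_j(Y)\,|w_j|^2,
\]
where we made the invertible linear substitution
\[
w_j=\tfrac12(\zeta_j+iz_j),\qquad w_{k+j}=\tfrac12(\zeta_j-iz_j),\qquad1\leq j\leq k,
\]
and set $\lambda_{k+j}=-\lambda_j$. The phase does not involve $\theta$, $y$, $q$. After integrating out these variables, we are left with
\begin{equation}
\label{eq:local}
\int e^{i\left(\ip{p,Y}+\sum\lambda_j(Y)|w_j|^2\right)/\mu}f(p,w,Y)\,dY\,dp\,dw,\qquad f\in\CT(\fm\times\C^{2k}\times\ft).
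\end{equation}

\smallskip
\emph{Polar coordinates.} For $r\in\R^{2k}$ define
\[
F(p,r,Y)=2^{-2k}\int_{[0,2\pi]^{2k}}f(p,r_1e^{i\varphi_1},\dots,r_{2k}e^{i\varphi_{2k}},Y)\,d\varphi,
\]
and for $u\in(0,\infty)^{2k}$ put $h(p,u,Y)=F(p,\sqrt{u_1},\dots,\sqrt{u_{2k}},Y)$. With $w_j=\sqrt{u_j}\,e^{i\varphi_j}$, the integral \eqref{eq:local} becomes
\begin{equation}
\label{eq:linear}
\int_{\fm\times(0,\infty)^{2k}}\int_\ft e^{i\left(\ip{p,Y}+\sum u_j\lambda_j(Y)\right)/\mu}\,h(p,u,Y)\,dY\,dp\,du.
\end{equation}
The function $h$ is admissible, by the elementary part of Whitney's theorem \cite{W}. Indeed, $F$ is smooth, compactly supported, and even in each $r_j$. These three properties are inherited by
\[
\frac1{2r_j}\,\partial_{r_j}F=\frac12\int_0^1(\partial_{r_j}^2F)(p,r_1,\dots,tr_j,\dots,r_{2k},Y)\,dt,
\]
and by the derivatives of $F$ in $p$ and $Y$. Since $\partial_{u_j}=(2r_j)^{-1}\partial_{r_j}$, iteration shows that every derivative of $h$ is bounded.

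The phase in \eqref{eq:linear} is bilinear in $(p,u)$ and $Y$. Splitting $\fm$ into its coordinate orthants, we obtain finitely many integrals to which Lemma \ref{lem:cone} applies.
\end{proof}

\section{Statement and proof of the main result}

It remains to put the two facts together.

\begin{theorem}
\label{thm:main}
Suppose that a compact, connected Lie group $G$ acts by isometries on a closed, connected Riemannian manifold $M$, with principal orbits of dimension $\kappa$. Let $d\eta$ be a smooth positive density on $T^\ast M$, $dX$ a Lebesgue measure on $\g$, and $a\in\CT(T^\ast M\times\g)$. Then the integral \eqref{eq:I} satisfies
\[
I(\mu)=(2\pi\mu)^\kappa L_0+O(\mu^{\kappa+1}),\qquad\mu\to0^+,
\]
where $L_0$ is the absolutely convergent integral
\[
L_0=\int_{\Reg\cC}\frac{a(\eta,X)}{|\det\Hess\psi(\eta,X)_{|N_{(\eta,X)}\Reg\cC}|^{1/2}}\,d(\Reg\cC)(\eta,X).
\]
The normal spaces, the determinant, and the induced measure $d(\Reg\cC)$ refer to any Riemannian metric on $T^\ast M\times\g$ with volume density $d\eta\,dX$. Moreover, there are constants $L_1,L_2,\dots$ such that for every $J\geq0$
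\[
I(\mu)=(2\pi\mu)^\kappa\sum_{j=0}^JL_j\,\mu^j+O(\mu^{\kappa+J+1}).
\]
\end{theorem}

\begin{remark}
The first assertion is the main theorem of \cite{R09}, where the compatibility of the metric with $d\eta\,dX$ is implicit. The action is assumed there to be effective, which we do not need. A smooth density that is not positive can be absorbed into the amplitude.
\end{remark}

\begin{proof}
As explained in Section \ref{sec:2}, we may take $d\eta$ to be the Liouville measure and $dX$ the Euclidean measure. By \eqref{eq:sigma}, $L_0$ is the absolutely convergent integral of Proposition \ref{prop:limit}. Proposition \ref{prop:smooth} and Taylor's formula provide constants $c_0,c_1,\dots$ such that
\[
I(\mu)=\sum_{j=0}^{\kappa+J}c_j\,\mu^j+O(\mu^{\kappa+J+1})
\]
for every $J\geq0$. By Proposition \ref{prop:limit}, $\mu^{-\kappa}I(\mu)$ has the finite limit $(2\pi)^\kappa L_0$. This forces $c_j=0$ for $j<\kappa$, and $c_\kappa=(2\pi)^\kappa L_0$. The theorem follows with $L_j=(2\pi)^{-\kappa}c_{\kappa+j}$.
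\end{proof}

\end{document}
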